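\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sh}{\mathcal{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\tuin}{\tilde u_{\mathrm{in}}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator*{\esssup}{ess\,sup}

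\title[Selection by noise for systems of conservation laws]{Transport noise selects entropy solutions of systems of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We perturb a system of conservation laws, in any space dimension, by coupling finitely many copies of it and giving each copy its own transport noise. The perturbed system is local, conservative and of first order, and contains neither a viscosity nor an expectation. We prove that it is globally well-posed for all bounded measurable data, in a class of solutions defined by a regularity condition and no entropy condition. We then let the noise vanish, using polynomially many copies. The average of the copies converges to the Kruzhkov solution for scalar equations in any dimension, and to the Bianchini--Bressan solution for strictly hyperbolic systems in one dimension with small total variation. For any system with a uniformly convex entropy, every strong limit satisfies the entropy inequality.
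\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stochastic versus deterministic systems}

Noise can turn an ill-posed equation into a well-posed one. The basic examples are ordinary differential equations with bounded drift \cite{Zv,Ve} and linear transport equations with H\"older drift \cite{FGP}. Whenever this happens, one can let the noise tend to zero and ask which deterministic solution is chosen. We study this question for the system
\begin{equation}\label{eq:cl}
\begin{cases}
\partial_t u+\nabla\cdot f(u)=0 &\text{in }\T^d\times(0,T),\\
u|_{t=0}=\uin &\text{on }\T^d,
\end{cases}
\end{equation}
where $\T^d=\R^d/\Z^d$, the unknown takes values in $\R^n$, and $f\colon\R^n\to\R^{n\times d}$.

Weak solutions of \eqref{eq:cl} are not unique. There are two main settings in which a distinguished solution is known to exist: scalar equations in any dimension \cite{Kr}, and strictly hyperbolic systems in one dimension with data of small total variation \cite{BB}. For systems in several dimensions, even the entropy inequality does not give uniqueness \cite{CDK}.

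Adding the transport noise $\eps\nabla u\circ dW$ to \eqref{eq:cl} does not help, since it only translates each weak solution by $\eps W_t$ \cite[Section 5.1]{Fl}. Fjordholm and {\O}rke \cite{FO} got around this for scalar equations by writing $f(u)-f(0)=a(u)u$ and considering
\begin{equation}\label{eq:FO}
du+\nabla\cdot\bigl(a(\E[u])u\bigr)\,dt+\eps\nabla u\circ dW=0 .
\end{equation}
They proved that \eqref{eq:FO} is well-posed, and that its zero-noise limit is the entropy solution when $d=1$ and $f$ is uniformly convex.

Their work raises two questions. The first is whether noise selects the entropy solution in more general settings, above all for systems. The second concerns the expectation in \eqref{eq:FO}. It solves the viscous equation
\begin{equation}\label{eq:visc}
\partial_t m^\eps+\nabla\cdot f(m^\eps)=\tfrac{\eps^2}{2}\Delta m^\eps,\qquad m^\eps|_{t=0}=\uin,
\end{equation}
and the well-posedness of \eqref{eq:FO} rests on parabolic smoothing. Can a finite system of first-order equations, driven by one realization of the noise, achieve the same? We answer both questions affirmatively.

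\subsection{Overview and main results}

Let $N$ be a prime with $N\equiv3\pmod 4$, and let $Q\subset\Z_N$ be the set of nonzero squares. Let $W^i$, $i\in\Z_N$, be independent $d$-dimensional Brownian motions. We consider $N$ copies $U^i$ of the unknown, solving
\begin{equation}\label{eq:spde}
\begin{cases}
dU^i+\nabla\cdot f(\bar U^i)\,dt+\eps\nabla U^i\circ dW^i=0 &\text{in }\T^d\times(0,T),\\
\bar U^i\coloneqq \frac1{|Q|}\sum_{j\in i+Q}U^j,\\
U^i|_{t=0}=\uin &\text{on }\T^d .
\end{cases}
\end{equation}
For $\eps=0$, every weak solution $u$ of \eqref{eq:cl} gives a solution $(u,\dots,u)$ of \eqref{eq:spde}. The system has no preferred direction of time, being formally invariant in law under $(x,t)\mapsto(-x,-t)$.

Only two properties of $Q$ are needed. Since $-1$ is not a square modulo $N$, no copy acts on itself and no two copies act on each other:
\begin{equation}\label{eq:tournament}
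j\in i+Q\quad\Longrightarrow\quad j\neq i\ \text{ and }\ i\notin j+Q .
\end{equation}
Moreover, the partial averages $\bar U^i$ are close to the full average $\bar U\coloneqq\frac1N\sum_iU^i$:
\begin{equation}\label{eq:gap}
\frac1N\sum_i|\bar U^i-\bar U|^2\le\frac3N\cdot\frac1N\sum_i|U^i|^2 .
\end{equation}
Indeed, the map $(U^i)\mapsto(\bar U^i)$ is circulant, and by Gauss's sum its eigenvalues on the nonconstant modes are $(-1\pm\sqrt{-N})/(N-1)$.

We assume throughout that $f\in C^2_b$, meaning that $f$, $Df$ and $D^2f$ are bounded and continuous. Whenever the solutions of \eqref{eq:visc} stay in a compact set, as they do in the settings of \cite{Kr,BB}, this can be arranged by changing $f$ outside that set.

Our first theorem concerns well-posedness. We call a weak solution \emph{controlled} if the flux $f(\bar U^i_t)$ can be predicted, without using the increments of $W^i$ after time $s$, with an error $O((t-s)^\gamma)$ in $L^2(\Omega\times\T^d)$ for some $\gamma>1/2$. See Definition~\ref{def:sol}.

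\begin{theorem}\label{thm:wp}
Let $d,n\ge1$, $\eps,T>0$, $f\in C^2_b$ and $\uin\in L^\infty(\T^d;\R^n)$.
\begin{enumerate}[label=(\roman*)]
\item The system \eqref{eq:spde} has a unique controlled weak solution $U$. Its paths are continuous in $L^q(\T^d)$ for every $q<\infty$.
\item For every $p>2$ there is a constant $C$, independent of the data, such that the solutions with data $\uin$ and $\tuin$ satisfy
\[
\sup_{t\le T}\E\norm{U_t-\tilde U_t}_{L^2}^2\le C\norm{\uin-\tuin}_{L^p}^2 .
\]
\item Every weak solution with $\sup_{t\le T}\E\norm{U_t}^2_{H^{1/4}}<\infty$ is controlled. If $\uin\in BV\cap L^\infty$, then there is exactly one weak solution with this property.
\end{enumerate}
\end{theorem}

The data may be large and discontinuous, and \eqref{eq:cl} need not be hyperbolic. The class in (iii) allows jumps, and for $\eps=0$ it is not a uniqueness class (Example~\ref{ex:burgers}). Unlike the result of \cite{FO} for \eqref{eq:FO}, Theorem~\ref{thm:wp} does not assert uniqueness among all bounded weak solutions.

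The second theorem is our main result. It identifies the zero-noise limit.

\begin{theorem}\label{thm:zero}
Let $f\in C^2_b$, $\uin\in L^\infty(\T^d;\R^n)$ and $T>0$. For $\eps\in(0,1]$, choose $N\ge\eps^{-22}$ as above, and let $\bar U^\eps$ be the average of the $N$ components of the controlled solution of \eqref{eq:spde}.
\begin{enumerate}[label=(\roman*)]
\item Let $n=1$ and $d\ge1$. Then, as $\eps\to0$,
\begin{equation}\label{eq:conv}
\E\int_0^T\!\!\int_{\T^d}|\bar U^\eps-u|\,dx\,dt\longrightarrow0,
\end{equation}
where $u$ is the Kruzhkov entropy solution of \eqref{eq:cl}.
\item Let $d=1$ and $n\ge1$, and let $f$ be smooth and strictly hyperbolic near the origin. There is $\delta_0=\delta_0(f,T)>0$ such that, if $\norm{\uin}_{L^\infty}+\TV_\T(\uin)\le\delta_0$, then \eqref{eq:conv} holds with $u$ the Bianchini--Bressan solution of \eqref{eq:cl}.
\item Let $d,n\ge1$, and let \eqref{eq:cl} have a $C^2$ entropy $\eta$ with $cI\le D^2\eta\le c^{-1}I$ for some $c>0$. Then $(\bar U^\eps)$ is bounded in $L^2(\Omega\times\T^d\times(0,T))$. Every strong limit in this space, along a sequence $\eps\to0$, is almost surely a weak solution of \eqref{eq:cl} satisfying the entropy inequality for $\eta$.
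\end{enumerate}
In cases (i) and (ii), moreover, $\E\norm{\bar U^\eps-m^\eps}_{L^1(\T^d\times(0,T))}\le C\eps$.
\end{theorem}

For scalar equations with $BV$ data, the error in \eqref{eq:conv} is therefore $O(\eps)$, by Kuznetsov's estimate \cite{Ku}. In cases (i) and (ii), each individual copy also converges to $u$, weakly in space and uniformly in time (Remark~\ref{rem:single}). The exponent $22$ is not optimized; in case (i) it can be replaced by $10$.

\subsection{Motivation and connection to earlier work}

The use of independent noisy copies comes from Iyer and Mattingly \cite{IM}, who replaced the expectation in the Constantin--Iyer formula \cite{CI} by an empirical mean. For Burgers' equation, Iyer and Novikov \cite{IN} showed that the resulting system forms shocks for every finite number of copies. They avoided this by periodically resetting all copies to their mean, which is a dissipative operation. In \eqref{eq:spde} there is no resetting. We change the pattern of interaction instead.

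The reason why the pattern matters is as follows. In the frame moving with $\eps W^i$, the increment of $U^i$ over $[s,t]$ has the form
\begin{equation}\label{eq:avg}
-\int_s^t(\nabla\cdot g_r)(x+\eps W^i_r)\,dr,\qquad g_r=f(\bar U^i_r).
\end{equation}
If $g$ is bounded and independent of $W^i$, this integral has size $\sqrt{t-s}/\eps$, however rough $g$ is. The averaging absorbs the derivative. This is Davie's estimate \cite{Da}; see also \cite{FGP,CG}.

In our case $g$ does depend on $W^i$, through the coupling. We show that the estimate survives if the influence on $g_t$ of the increments of $W^i$ over $[s,t]$ is $O((t-s)^\gamma)$ with $\gamma>1/2$. Each intermediate copy through which this influence must travel contributes a factor $\sqrt{t-s}$. A pair of copies acting on each other would give the borderline exponent $1/2$. Under \eqref{eq:tournament}, every loop has length at least three, and the exponent is $1$.

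Averaging estimates for random integrands were developed by Duboscq and R\'eveillac \cite{DR}, and through stochastic sewing by L\^e \cite{Le}. Measuring regularity by prediction errors is an idea found in Gerencs\'er \cite{Ge}. Lemma~\ref{lem:avg} below belongs to this circle of ideas, and our fixed-point argument is modelled on Gubinelli's controlled paths \cite{Gu}.

Among other results on well-posedness by noise, Gess and Maurelli \cite{GM} treat entropy solutions of scalar equations with irregular flux, Olivera \cite{Ol} a special $2\times2$ system, and Bernardi and Lanconelli \cite{BL} a linear weakly hyperbolic operator. The results of Flandoli and Luo \cite{FL} and Agresti \cite{Ag} concern viscous equations with strong noise, and hold with high probability. We know of no earlier zero-noise selection theorem for general hyperbolic systems. Theorem~\ref{thm:zero}(i) also removes the restrictions on the dimension and the flux in \cite{FO}, although for a different perturbation.

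\begin{example}\label{ex:burgers}
Let $d=n=1$, $f(u)=u^2/2$ for $|u|\le1$, and $\uin(x)=\operatorname{sgn}(\sin2\pi x)$. The stationary function $\uin$ is a weak solution of \eqref{eq:cl}. So is the entropy solution, in which the upward jump opens into a rarefaction wave. Both are bounded in $BV$, hence in $H^{1/4}$. Both give solutions of \eqref{eq:spde} if $\eps=0$, and also, after a translation, if all the $W^i$ are equal. With independent noises of any strength, only one solution in $H^{1/4}$ remains, and its average converges to the entropy solution as $\eps\to0$.
\end{example}

\begin{example}
The one-dimensional Euler equations of an ideal gas are strictly hyperbolic near any state with positive density and temperature. Take this state as the origin and cut off the flux away from it. Theorem~\ref{thm:zero}(ii) then shows that the noise selects the physical solution, including its shocks and contact discontinuities.
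\end{example}

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:avg} contains the averaging lemma. Theorems~\ref{thm:wp} and~\ref{thm:zero} are proved in Sections~\ref{sec:wp} and~\ref{sec:zero}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy solutions and vanishing viscosity}\label{sec:entropy}

A function $\eta\in C^2(\R^n)$ is an entropy with flux $\Phi\colon\R^n\to\R^d$ if $D\Phi_k=D\eta\,Df_k$ for $k=1,\dots,d$. A weak solution $u$ satisfies the entropy inequality if
\[
\mathcal R_\varphi(u)\coloneqq\int_0^T\!\!\int_{\T^d}\eta(u)\partial_t\varphi+\Phi(u)\cdot\nabla\varphi\,dx\,dt+\int_{\T^d}\eta(\uin)\varphi(x,0)\,dx\ge0
\]
for all nonnegative $\varphi\in C_c^\infty(\T^d\times[0,T))$. For $n=1$, the solutions $m^\eps$ of \eqref{eq:visc} converge in $L^1$ to the unique bounded solution which satisfies this for every convex $\eta$ \cite{Kr}. For systems we use the following result.

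\begin{theorem}[Bianchini and Bressan {\cite[Theorem 1]{BB}}]\label{thm:BB}
Let $d=1$, and let $f$ be smooth and strictly hyperbolic near $0$. There are $C_*,\delta_*>0$ with the following property. For every $\nu>0$ and all $v,\tilde v\in L^1(\R;\R^n)$ of total variation less than $\delta_*$, the solutions $S^\nu_tv$ and $S^\nu_t\tilde v$ of $\partial_tm+\partial_xf(m)=\nu\partial_x^2m$ on $\R$ satisfy, for all $t\ge0$,
\[
\TV(S^\nu_tv)\le C_*\TV(v),\qquad \norm{S^\nu_tv-S^\nu_t\tilde v}_{L^1}\le C_*\norm{v-\tilde v}_{L^1}.
\]
As $\nu\to0$, $S^\nu_tv$ converges in $L^1_{\mathrm{loc}}$ to a weak solution of the conservation law which satisfies Liu's admissibility condition.
\end{theorem}

For small periodic data, the Bianchini--Bressan solution up to time $T$ is obtained by cutting off the data outside a large interval $[-L,L]$, applying Theorem~\ref{thm:BB}, and restricting to $[-1,1]$. We verify in Section~\ref{sec:zero} that the result is $\lim_{\eps\to0}m^\eps$. In particular, it is periodic and does not depend on $L$.

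\subsection{The heat semigroup and stochastic integrals}

We write $\Sh_y\phi=\phi(\cdot+y)$ and $P_t=e^{t\Delta/2}$. The norm of $L^p(\T^d)$ is $\norm{\cdot}_p$, and that of $L^l(\Omega;L^p(\T^d))$ is $\norm{\cdot}_{l,p}$. Both are unchanged by random translations.

Let $l,p\in[2,\infty)$, $p_0\in[2,p]$ and $\delta=\frac d2(\frac1{p_0}-\frac1p)$. We use three standard inequalities:
\begin{gather}
\norm{\nabla^kP_h\phi}_p\le Ch^{-k/2-\delta}\norm{\phi}_{p_0}\qquad(0<h\le1),\label{eq:heat}\\
\Bigl\|\int_s^t\Psi_u\cdot dW_u\Bigr\|_{l,p}\le C(t-s)^{\frac12-\frac1l}\Bigl(\int_s^t\norm{\Psi_u}_{l,p}^l\,du\Bigr)^{1/l},\label{eq:bdg}\\
\int_s^t\Bigl\|\int_u^t\nabla^2P_{r-u}g_r\,dr\Bigr\|_p^l\,du\le C\int_s^t\norm{g_r}_p^l\,dr .\label{eq:maxreg}
\end{gather}
Here \eqref{eq:bdg}, for progressively measurable $\Psi$, follows from Burkholder's inequality in $L^p$ \cite{NVW} and H\"older's inequality. Estimate \eqref{eq:maxreg} is maximal regularity for the heat equation \cite{HP}.

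\subsection{Weak solutions and moving frames}

Let $(\F_t)$ be a filtration satisfying the usual conditions, for which $(W^i)_{i\in\Z_N}$ is a Brownian motion in $\R^{Nd}$. Let $(\G^i_t)$ be the usual augmentation of
\[
\F_t\vee\sigma\bigl(W^j_r: j\ne i,\ r\ge0\bigr),
\]
and write $\E^i_t=\E[\,\cdot\mid\G^i_t]$. By independence, $W^i$ is a $(\G^i_t)$-Brownian motion.

\begin{definition}\label{def:sol}
A \emph{weak solution} of \eqref{eq:spde} is an $(\F_t)$-progressively measurable process $U=(U^i)$, with values in $L^2(\T^d;\R^n)^N$ and $\sup_t\E\norm{U_t}_2^2<\infty$, such that for all $i$ and $\vartheta\in C^\infty(\T^d)$, almost surely for all $t$,
\[
\langle U^i_t,\vartheta\rangle=\langle\uin,\vartheta\rangle+\int_0^t\langle f(\bar U^i_r),\nabla\vartheta\rangle+\tfrac{\eps^2}2\langle U^i_r,\Delta\vartheta\rangle\,dr+\eps\int_0^t\langle U^i_r,\nabla\vartheta\rangle\cdot dW^i_r .
\]
It is \emph{controlled} if, for some $\gamma>1/2$ and $C<\infty$,
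\begin{equation}\label{eq:controlled}
\norm{f(\bar U^i_t)-\E^i_sf(\bar U^i_t)}_{2,2}\le C(t-s)^\gamma\qquad(i\in\Z_N,\ 0\le s\le t\le T).
\end{equation}
\end{definition}

Set $V^i_t=\Sh_{\eps W^i_t}U^i_t$. It\^o's product rule, applied to each Fourier coefficient, shows that the weak formulation is equivalent to the pathwise identity
\begin{equation}\label{eq:frame}
V^i_t=\uin-\int_0^t\Sh_{\eps W^i_r}\nabla\cdot f(\bar U^i_r)\,dr\qquad\text{in }H^{-1}(\T^d).
\end{equation}

\section{Averaging along Brownian paths}\label{sec:avg}

In this section, $W$ is a Brownian motion for a filtration $(\G_t)$ satisfying the usual conditions, and $\E_u=\E[\,\cdot\mid\G_u]$. We take jointly measurable versions of all conditional expectations. Let $S_\Lambda$ be the projection onto frequencies of modulus at most $\Lambda$.

\begin{lemma}\label{lem:avg}
Let $l,p,p_0,\delta$ be as in \eqref{eq:heat}, let $\gamma>0$, and let $\tau=t-s\in(0,1]$. Let $g$ be a progressively measurable field such that, for $s\le u\le r\le t$,
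\[
\norm{g_r}_{l,p}\le A,\qquad\norm{g_r-\E_ug_r}_{l,p_0}\le B(r-u)^\gamma .
\]
Define $I=\int_s^t\Sh_{W_r}\nabla\cdot g_r\,dr$, as an integral in $H^{-1}$.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma>\frac12+\delta$, then $\norm{I}_{l,p}\le C\bigl(A\tau^{1/2}+B\tau^{1/2+\gamma-\delta}\bigr)$.
\item If $\gamma<\frac12$ and $l=p=2$, then $\norm{S_\Lambda I}_{2,2}\le C\bigl(A\tau^{1/2}+B\tau\Lambda^{1-2\gamma}\bigr)$ for all $\Lambda\ge1$.
\end{enumerate}
The constant depends only on the exponents and the dimensions.
\end{lemma}

\begin{proof}
The hypotheses are preserved by mollification in $x$. By Fatou's lemma, we may therefore assume that $g$ is smooth in $x$.

Fix $r\in(s,t]$ and put
\[
\phi=\nabla\cdot g_r,\qquad h_k=2^{-k}(r-s),\qquad u_k=r-h_k,\qquad H_k=\Sh_{W_{u_k}}P_{h_k}\E_{u_k}\phi .
\]
Then $H_k\to\Sh_{W_r}\phi$ as $k\to\infty$. It\^o's formula, applied to $u\mapsto\Sh_{W_u}P_{r-u}\E_{u_k}\phi$ on $[u_k,u_{k+1}]$, gives
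\[
H_{k+1}-H_k=\int_{u_k}^{u_{k+1}}\Sh_{W_u}\nabla P_{r-u}\E_u\phi\cdot dW_u+\mathcal E_k,
\]
where
\begin{align*}
\mathcal E_k={}&\Sh_{W_{u_{k+1}}}P_{h_{k+1}}(\E_{u_{k+1}}-\E_{u_k})\phi\\
&-\int_{u_k}^{u_{k+1}}\Sh_{W_u}\nabla P_{r-u}(\E_u-\E_{u_k})\phi\cdot dW_u .
\end{align*}
For $u\in[u_k,u_{k+1}]$ we have $r-u\ge h_k/2$ and
\[
\norm{(\E_u-\E_{u_k})g_r}_{l,p_0}=\norm{\E_u(g_r-\E_{u_k}g_r)}_{l,p_0}\le Bh_k^\gamma .
\]
Hence \eqref{eq:heat} and \eqref{eq:bdg} yield
\begin{equation}\label{eq:Ek}
\norm{\mathcal E_k}_{l,p}\le CBh_k^{\gamma-1/2-\delta}.
\end{equation}
In case (i), the sum of these bounds over $k$ is at most $CB\tau^{\gamma-1/2-\delta}$.

Now sum over $k$, integrate in $r$, and use the stochastic Fubini theorem. Up to an error of norm at most $CB\tau^{1/2+\gamma-\delta}$, the integral $I$ equals
\[
\int_s^t\Sh_{W_s}P_{r-s}\nabla\cdot\E_sg_r\,dr+\int_s^t\Sh_{W_u}\E_u\Psi_u\cdot dW_u,\qquad\Psi_u\coloneqq\int_u^t\nabla P_{r-u}\nabla\cdot g_r\,dr .
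\]
The first term has norm at most $CA\tau^{1/2}$, by \eqref{eq:heat} with $p_0=p$. By Jensen's inequality and \eqref{eq:maxreg},
\[
\int_s^t\norm{\E_u\Psi_u}_{l,p}^l\,du\le C\tau A^l .
\]
So \eqref{eq:bdg} bounds the second term by $CA\tau^{1/2}$ as well. This proves (i).

For (ii), apply the same argument to $S_\Lambda g$. Each derivative now costs at most $C\min(h_k^{-1/2},\Lambda)$, so \eqref{eq:Ek} becomes
\[
\norm{\mathcal E_k}_{2,2}\le CBh_k^\gamma\min(h_k^{-1/2},\Lambda).
\]
The sum over $k$ is at most $CB\Lambda^{1-2\gamma}$.
\end{proof}

\section{The stochastic system}\label{sec:wp}

We rescale time by the factor $\eps^2$. This sets $\eps=1$, replaces $T$ by $\eps^2T$, and replaces $f$ by $\eps^{-2}f$. We keep the notation $T$ and $f$, and let $\kappa\ge1$ bound the new flux and its first two derivatives.

For $z=(z^i)_{i\in\Z_N}$ and a process $Z$, define
\begin{gather*}
\mu^i_r[z]=\frac1{|Q|}\sum_{j\in i+Q}\Sh_{-W^j_r}z^j,\qquad g^i_r[z]=f(\mu^i_r[z]),\\
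\A^i_{s,t}[Z]=-\int_s^t\Sh_{W^i_r}\nabla\cdot g^i_r[Z_r]\,dr .
\end{gather*}
Then \eqref{eq:frame} reads $V_t=\uin+\A_{0,t}[V]$. We write $\A_{s,t}[z]$ when the process is constant and equal to $z$.

In this section, the norm of an $N$-tuple is the maximum of the norms of its entries. We also use the conditional norm
\[
\norm{z}_{q|s}=\max_i\esssup_\Omega\E\bigl[\norm{z^i}_q^q\bigm|\F_s\bigr]^{1/q}.
\]
The map $\mu_r$ does not increase $\norm{\cdot}_{l,p}$ or $\norm{\cdot}_{q|s}$. For this reason, no constant below depends on $N$.

\subsection{Short-time predictions}

We first freeze the argument of $\A$ at time $s$. Part (i) of the next lemma is the only place where \eqref{eq:tournament} is used.

\begin{lemma}\label{lem:frozen}
Let $z,\tilde z$ be $\F_s$-measurable, $\tau=t-s\in[0,1]$ and $p\in[2,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item The fields $g^i_t[z]$ and $\A^j_{s,t}[z]$, for $j\in i+Q$, are $\G^i_s$-measurable.
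\item With $C=C(p,d,n)$, we have $\norm{\A_{s,t}[z]}_{p|s}\le C\kappa\tau^{1/2}$ and
\[
\E\bigl[\norm{\A^i_{s,t}[z]-\A^i_{s,t}[\tilde z]}_p^p\bigm|\F_s\bigr]^{1/p}\le C\kappa\tau^{1/2}\frac1{|Q|}\sum_{j\in i+Q}\norm{z^j-\tilde z^j}_p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The field $g^i_t[z]$ involves only $z$ and the paths $W^j$ with $j\in i+Q$. The field $\A^j_{s,t}[z]$ involves only $z$, $W^j$ and the paths $W^k$ with $k\in j+Q$. By \eqref{eq:tournament}, none of these paths is $W^i$. This proves (i).

For (ii), let $H\in\F_s$. Apply Lemma~\ref{lem:avg}(i), with the filtration $\G^i$, $l=p_0=p$ and $B=0$, to the fields
\[
\mathbf 1_Hg^i_r[z]\qquad\text{and}\qquad\mathbf 1_H\zeta^{-1}\bigl(g^i_r[z]-g^i_r[\tilde z]\bigr).
\]
Here $\zeta=|Q|^{-1}\sum_{j\in i+Q}\norm{z^j-\tilde z^j}_p$, and the second field is set to zero where $\zeta\notin(0,\infty)$. In both cases we may take $A=\kappa\P(H)^{1/p}$. Since $H$ is arbitrary, the conditional bounds follow.
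\end{proof}

A \emph{pair} $\bZ=(Z,Z')$ consists of two $(\F_t)$-progressively measurable processes with values in $L^2(\T^d;\R^n)^N$. Its \emph{prediction} and \emph{remainder} are
\[
\hat Z_{s,t}=Z_s+\A_{s,t}[Z'_s],\qquad R_{s,t}=Z_t-\hat Z_{s,t}.
\]
By Lemma~\ref{lem:frozen}(i), $g^i_r[\hat Z_{u,r}]$ is $\G^i_u$-measurable. Consequently,
\begin{equation}\label{eq:pred}
\norm{g^i_r[Z_r]-\E^i_ug^i_r[Z_r]}\le2\norm{g^i_r[Z_r]-g^i_r[\hat Z_{u,r}]}\le2\kappa\norm{R_{u,r}},
\end{equation}
in each of the norms $\norm{\cdot}_{l,p}$ and $\norm{\cdot}_{q|s}$ with $s\le u$.

For $v\in L^\infty(\T^d;\R^n)$, we define the Picard map
\[
\Gamma_v\bZ=\bigl(v+\A_{0,\cdot}[Z],\,Z\bigr).
\]
In every case where we use it, its first component takes values in $L^2$, by Lemma~\ref{lem:avg}. The remainder of $\Gamma_v\bZ$ is
\begin{equation}\label{eq:Rplus}
R^+_{s,t}=\A_{s,t}[Z]-\A_{s,t}[Z_s].
\end{equation}

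\begin{lemma}\label{lem:good}
For every $q\in[2,\infty)$ there is $K=K(q,d,n)\ge1$ with the following property. Put $\theta_0=(K\kappa)^{-2}$, and call a pair \emph{$q$-good} if
\[
\norm{R_{s,t}}_{q|s}\le K\kappa^2(t-s)\qquad\text{whenever }0\le t-s\le\theta_0 .
\]
If $\bZ$ is $q$-good, then so is $\Gamma_v\bZ$, and
\begin{equation}\label{eq:incr}
\norm{Z_t-Z_s}_{q|s}\le C(q,d,n)\,\kappa(t-s)^{1/2}\qquad\text{whenever }0\le t-s\le\theta_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=t-s\le\theta_0$, so that $K\kappa\tau^{1/2}\le1$. The constants in this proof do not depend on $K$. Lemma~\ref{lem:frozen}(ii) gives
\[
\norm{Z_t-Z_s}_{q|s}\le C\kappa\tau^{1/2}+K\kappa^2\tau\le(C+1)\kappa\tau^{1/2},
\]
which is \eqref{eq:incr}.

For $H\in\F_s$, apply Lemma~\ref{lem:avg}(i), with $l=p=p_0=q$ and $\gamma=1$, to the field $\mathbf 1_H(g^i_r[Z_r]-g^i_r[Z_s])$. Its second term is $\G^i_s$-measurable. By \eqref{eq:incr} and \eqref{eq:pred}, we may take
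\[
A=C\kappa^2\tau^{1/2}\P(H)^{1/q},\qquad B=2K\kappa^3\P(H)^{1/q}.
\]
It follows that
\[
\norm{R^+_{s,t}}_{q|s}\le C\kappa^2\tau\bigl(1+K\kappa\tau^{1/2}\bigr)\le2C\kappa^2\tau .
\]
Take $K=\max(1,2C)$.
\end{proof}

\subsection{Existence and uniqueness of solutions}

Fix $q\ge4d$ and define $p>2$ by $\frac1p+\frac1q=\frac12$. Given two pairs $\bZ$ and $\tilde\bZ$, put $w=Z-\tilde Z$ and $w'=Z'-\tilde Z'$. For $\theta\in(0,\theta_0]$, define
\begin{align*}
D(\bZ,\tilde\bZ)={}&\sup_te^{-t/\theta}\norm{w_t}_{2,p}+\tfrac14\sup_te^{-t/\theta}\norm{w'_t}_{2,p}\\
&+\sup_{0<t-s\le\theta}e^{-t/\theta}\frac{\norm{R_{s,t}-\tilde R_{s,t}}_{2,2}}{(t-s)^{3/4}} .
\end{align*}
The remainders are measured in $L^2$ rather than $L^p$, because they will involve products. The lost integrability is recovered from the heat semigroup in Lemma~\ref{lem:avg}.

\begin{proposition}\label{prop:contr}
There is $\theta=\theta(q,d,n,\kappa)>0$ such that, if $\tilde\bZ$ is $q$-good and $D(\bZ,\tilde\bZ)<\infty$, then
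\[
D(\Gamma_v\bZ,\Gamma_{\tilde v}\tilde\bZ)\le\norm{v-\tilde v}_p+\tfrac12D(\bZ,\tilde\bZ).
\]
\end{proposition}

\begin{proof}
Constants may now depend on $\kappa$ and $q$, but not on $\theta$. We use two elementary inequalities. First, inserting $f(b+c-e)$ shows that
\begin{equation}\label{eq:four}
|f(a)-f(b)-f(c)+f(e)|\le\kappa|a-b-c+e|+\kappa|c-e|\,|b-e| .
\end{equation}
Second, H\"older's inequality in $x$, and then in $\omega$ conditionally on $\F_u$, gives
\begin{equation}\label{eq:holder}
\bigl\||X|\,|Y|\bigr\|_{2,2}\le\Bigl\|\E\bigl[\norm{X}_p^p\bigm|\F_u\bigr]^{1/p}\Bigr\|_{L^2(\Omega)}\norm{Y}_{q|u}.
\end{equation}
Fix $s<t$ with $\tau=t-s\le\theta$, and let $s\le u\le r\le t$. Write $D=D(\bZ,\tilde\bZ)$ and $D_t=e^{t/\theta}D$.

\emph{Step 1: the difference of the fluxes.} Let $G^i_r=g^i_r[Z_r]-g^i_r[\tilde Z_r]$. We claim that
\begin{equation}\label{eq:G}
\norm{G^i_r}_{2,p}\le CD_t,\qquad\norm{G^i_r-\E^i_uG^i_r}_{2,2}\le CD_t(r-u)^{3/4}.
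\end{equation}
The first bound is immediate. For the second, consider
\[
\hat G^i_{u,r}=g^i_r[\hat Z_{u,r}]-g^i_r[\hat{\tilde Z}_{u,r}],
\]
which is $\G^i_u$-measurable. By \eqref{eq:four},
\[
|G^i_r-\hat G^i_{u,r}|\le\kappa\bigl|\mu^i_r[R_{u,r}-\tilde R_{u,r}]\bigr|+\kappa\bigl|\mu^i_r[\hat w_{u,r}]\bigr|\,\bigl|\mu^i_r[\tilde R_{u,r}]\bigr|,
\]
where $\hat w_{u,r}=w_u+\A_{u,r}[Z'_u]-\A_{u,r}[\tilde Z'_u]$. The first term has norm at most $CD_t(r-u)^{3/4}$. By Lemma~\ref{lem:frozen}(ii),
\[
\Bigl\|\E\bigl[\norm{\mu^i_r[\hat w_{u,r}]}_p^p\bigm|\F_u\bigr]^{1/p}\Bigr\|_{L^2(\Omega)}\le\norm{w_u}_{2,p}+C\norm{w'_u}_{2,p}\le CD_t .
\]
Since $\tilde\bZ$ is $q$-good, \eqref{eq:holder} bounds the norm of the second term by $CD_t(r-u)$. This proves \eqref{eq:G}.

\emph{Step 2: the first components.} Let $w^+$ be the difference of the first components of $\Gamma_v\bZ$ and $\Gamma_{\tilde v}\tilde\bZ$. Apply Lemma~\ref{lem:avg}(i) to $G^i$, with $l=p_0=2$ and $\gamma=3/4$. This is allowed because $\delta=d/(2q)\le1/8$. We obtain
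\[
\norm{w^+_t-w^+_s}_{2,p}\le C\theta^{1/2}D_t .
\]
For arbitrary $t\le T$, split $[0,t]$ at the points $t-k\theta$. Then
\[
e^{-t/\theta}\norm{w^+_t}_{2,p}\le\norm{v-\tilde v}_p+C\theta^{1/2}D\sum_{k\ge0}e^{-k}.
\]

\emph{Step 3: the remainders.} By \eqref{eq:Rplus}, the $i$th entry of $R^+_{s,t}-\tilde R^+_{s,t}$ is, up to sign, the integral $I$ of Lemma~\ref{lem:avg} for the field
\[
J^i_r=G^i_r-g^i_r[Z_s]+g^i_r[\tilde Z_s].
\]
The last two terms are $\G^i_s$-measurable, so $J^i$ has the same prediction error as $G^i$. By \eqref{eq:four},
\[
|J^i_r|\le\kappa\bigl|\mu^i_r[w_r-w_s]\bigr|+\kappa\bigl|\mu^i_r[w_s]\bigr|\,\bigl|\mu^i_r[\tilde Z_r-\tilde Z_s]\bigr| .
\]
Lemma~\ref{lem:frozen}(ii) gives
\[
\norm{w_r-w_s}_{2,2}\le\norm{R_{s,r}-\tilde R_{s,r}}_{2,2}+C\tau^{1/2}\norm{w'_s}_{2,2}\le CD_t\tau^{1/2}.
\]
The product satisfies the same bound, by \eqref{eq:holder} and \eqref{eq:incr}. Hence $\norm{J^i_r}_{2,2}\le CD_t\tau^{1/2}$. Lemma~\ref{lem:avg}(i), with $l=p=p_0=2$, now yields
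\[
\norm{R^+_{s,t}-\tilde R^+_{s,t}}_{2,2}\le CD_t(\tau+\tau^{5/4})\le C\theta^{1/4}D_t\tau^{3/4}.
\]

The second components of $\Gamma_v\bZ$ and $\Gamma_{\tilde v}\tilde\bZ$ differ by $w$, and contribute at most $D/4$. Altogether,
\[
D(\Gamma_v\bZ,\Gamma_{\tilde v}\tilde\bZ)\le\norm{v-\tilde v}_p+\bigl(\tfrac14+C\theta^{1/4}\bigr)D,
\]
and it remains to choose $\theta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
\emph{Existence.} Let $v=\uin$, and define
\[
\bZ^0=\bigl(v+\A_{0,\cdot}[v],\,v\bigr),\qquad\bZ^{k+1}=\Gamma_v\bZ^k .
\]
The remainder of $\bZ^0$ is zero. By Lemma~\ref{lem:good}, every $\bZ^k$ is $q$-good for every $q$. In particular, by \eqref{eq:incr}, $D(\bZ^1,\bZ^0)<\infty$.

Proposition~\ref{prop:contr} shows that $Z^k_t$ converges in $\norm{\cdot}_{2,p}$, uniformly in $t$. Since $f$ is Lipschitz, we may pass to the limit in $Z^{k+1}=v+\A_{0,\cdot}[Z^k]$ in $L^2(\Omega;C([0,T];H^{-1}))$. The limit $V$ is adapted and solves \eqref{eq:frame}.

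The remainders converge in $L^2(\Omega;H^{-1})$, so by Fatou's lemma the pair $(V,V)$ is $q$-good for every $q$. By \eqref{eq:incr} and Kolmogorov's criterion, $V$ is continuous in every $L^q$, and hence so is $U$. Finally, \eqref{eq:pred} and the boundedness of $f$ give \eqref{eq:controlled} with $\gamma=1$.

\emph{Uniqueness and stability.} Let $V$ come from an arbitrary controlled solution with datum $\uin$, and consider the pair $\mathbf V=(V,V)$. Its remainder is given by \eqref{eq:Rplus}. Let $\tau=t-s\le1$. We apply Lemma~\ref{lem:avg}(i) three times, always with $l=p_0=2$.
\begin{itemize}
\item Applied in $L^2$ to $g^i_r[V_r]$, it gives $\norm{V_t-V_s}_{2,2}\le C\tau^{1/2}$.
\item Applied in $L^2$ to $g^i_r[V_r]-g^i_r[V_s]$, it then gives $\norm{R_{s,t}}_{2,2}\le C\tau$. By \eqref{eq:pred}, condition \eqref{eq:controlled} therefore holds with $\gamma=1$.
\item Applied in $L^p$ to $g^i_r[V_r]$ with $\gamma=1$, it gives $\sup_t\norm{V_t}_{2,p}<\infty$.
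\end{itemize}
Let $\tilde{\mathbf V}$ be the $q$-good solution constructed above, with datum $\tuin$. We have just shown that $D(\mathbf V,\tilde{\mathbf V})<\infty$. Both pairs are fixed points of their Picard maps, so Proposition~\ref{prop:contr} gives
\[
D(\mathbf V,\tilde{\mathbf V})\le2\norm{\uin-\tuin}_p .
\]
Taking $\tuin=\uin$ proves uniqueness. Since $p\downarrow2$ as $q\to\infty$, statement (ii) follows as well.

\emph{Solutions in $H^{1/4}$.} Let $U$ be a weak solution which is bounded in $L^2(\Omega;H^{1/4})$. Since $f$ is Lipschitz, so is $f(\bar U^i)$. Let $\tau=t-s\le1$. From \eqref{eq:frame},
\[
\norm{V_t-V_s}_{2,2}\le\norm{S_\Lambda(V_t-V_s)}_{2,2}+C\Lambda^{-1/4}\le C\tau\Lambda^{3/4}+C\Lambda^{-1/4}.
\]
The choice $\Lambda=1/\tau$ gives $\norm{V_t-V_s}_{2,2}\le C\tau^{1/4}$. Predicting $g^i_t[V_t]$ by $g^i_t[V_s]$, we see that \eqref{eq:controlled} holds with $\gamma=1/4$.

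Suppose that \eqref{eq:controlled} holds with some $\gamma\in(0,1/2)$. We predict $g^i_t[V_t]$ by
\[
g^i_t\bigl[V_s+S_\Lambda\A_{s,t}[V_s]\bigr],
\]
which is $\G^i_s$-measurable by Lemma~\ref{lem:frozen}(i). The two arguments of $g^i_t$ differ by $(1-S_\Lambda)(V_t-V_s)+S_\Lambda R_{s,t}$. Apply Lemma~\ref{lem:avg}(ii) to $g^i_r[V_r]-g^i_r[V_s]$, with $A=C\tau^{1/4}$. It shows that this difference has norm at most
\[
C\bigl(\Lambda^{-1/4}+\tau^{3/4}+\tau\Lambda^{1-2\gamma}\bigr).
\]
With $\Lambda=\tau^{-4/(5-8\gamma)}$, we obtain \eqref{eq:controlled} with the exponent $\min\{3/4,\,1/(5-8\gamma)\}$. Three iterations give the exponents
\[
\tfrac14\ \to\ \tfrac13\ \to\ \tfrac37\ \to\ \tfrac7{11}>\tfrac12 .
\]
Thus $U$ is controlled.

It remains to show that the controlled solution has this regularity when $\uin\in BV\cap L^\infty$. Its translate $\Sh_yU$ is the controlled solution with datum $\Sh_y\uin$. By (ii),
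\[
\sup_t\norm{\Sh_yU_t-U_t}_{2,2}\le C\norm{\Sh_y\uin-\uin}_3\le C|y|^{1/3}.
\]
The Slobodeckij formula for the $H^{1/4}$ norm gives $\sup_t\E\norm{U_t}_{H^{1/4}}^2<\infty$.
\end{proof}

The proof also yields a bound which is polynomial in $1/\eps$. We state it in the original time variable.

\begin{lemma}\label{lem:poly}
For $\eps\le1$, the controlled solution satisfies
\[
\max_i\sup_{t\le T}\norm{U^i_t}_{2,2}\le C\eps^{-2},
\]
with $C$ independent of $\eps$ and $N$.
\end{lemma}

\begin{proof}
After rescaling, we may take $\kappa=C\eps^{-2}$, and the time interval has length $\eps^2T$. It is covered by at most $1+\eps^2T/\theta_0\le C\eps^{-2}$ intervals of length $\theta_0$. By \eqref{eq:incr} with $q=2$, the increment of $V$ within each of them has norm at most $C\kappa\theta_0^{1/2}\le C$.
\end{proof}

\section{Zero-noise limit}\label{sec:zero}

We return to the original variables and put $\nu=\eps^2/2$. From now on, constants are independent of $\eps\in(0,1]$ and $N$. We write $\norm{\cdot}_{L^2_{x,t}}$ for the norm of $L^2(\T^d\times(0,T))$.

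The first step is to show that the average of the copies nearly solves the viscous equation. This requires no assumption on the structure of $f$.

\begin{proposition}\label{prop:mean}
We have $\bar U=z+\xi$, where, almost surely, $z\in C([0,T];L^2)\cap L^2(0,T;H^1)$ solves
\begin{equation}\label{eq:z}
\partial_tz+\nabla\cdot\bigl(f(z)+\rho\bigr)=\nu\Delta z,\qquad z|_{t=0}=\uin .
\end{equation}
Moreover, $|\rho|\le C$ and $|z|\le C/\eps$ almost surely, and
\begin{equation}\label{eq:small}
\E\norm{\xi}_{L^2_{x,t}}^2+\E\norm{\rho}_{L^2_{x,t}}^2\le\frac{C}{N\eps^4}.
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
\xi_t=-\frac\eps N\sum_i\int_0^tP_{\eps^2(t-r)}\nabla U^i_r\cdot dW^i_r .
\]
For $k\in2\pi\Z^d$, It\^o's isometry and the independence of the $W^i$ give
\[
\E|\hat\xi_t(k)|^2=\frac1{N^2}\sum_i\int_0^t\eps^2|k|^2e^{-\eps^2|k|^2(t-r)}\,\E|\hat U^i_r(k)|^2\,dr .
\]
Integrate in $t$ and sum over $k$. By Lemma~\ref{lem:poly},
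\[
\E\norm{\xi}^2_{L^2_{x,t}}\le\frac1{N^2}\sum_i\E\norm{U^i}^2_{L^2_{x,t}}\le\frac C{N\eps^4}.
\]

Let $\bar f=\frac1N\sum_if(\bar U^i)$ and $z=\bar U-\xi$. Averaging the weak formulation over $i$ shows that
\[
\partial_tz+\nabla\cdot\bar f=\nu\Delta z,\qquad z|_{t=0}=\uin .
\]
Since $\bar f$ is bounded, the regularity of $z$ follows from the theory of the heat equation. Duhamel's formula gives
\[
|z|\le\norm{\uin}_{L^\infty}+C\int_0^T(\nu r)^{-1/2}\,dr\le C/\eps .
\]
Finally, let $\rho=\bar f-f(z)$. By \eqref{eq:gap},
\[
|\rho|^2\le\frac CN\sum_i|\bar U^i-z|^2\le C|\xi|^2+\frac C{N^2}\sum_i|U^i|^2 ,
\]
and another application of Lemma~\ref{lem:poly} completes the proof of \eqref{eq:small}.
\end{proof}

For an arbitrary flux, the $L^2$ energy estimate and Gronwall's inequality now give
\[
\E\norm{\bar U-m^\eps}^2_{L^2_{x,t}}\le Ce^{C/\eps^2}/N .
\]
So if $\eps^2\log N\to\infty$, the zero-noise limit agrees with the vanishing viscosity limit whenever the latter exists. To manage with polynomially many copies, we need the stability of \eqref{eq:visc}. For systems, this is the content of the next lemma.

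\begin{lemma}\label{lem:BB}
Assume the hypotheses of Theorem~\ref{thm:zero}(ii), with $\delta_0$ small enough. Then $m^\eps$ converges in $L^1(\T\times(0,T))$ to the Bianchini--Bressan solution. Moreover, there is $c>0$ such that, if $z$ and $\rho$ are as in Proposition~\ref{prop:mean} and $\norm{\rho}^2_{L^2_{x,t}}\le c\nu^8$, then
\[
\sup_{t\le T}\norm{z_t-m^\eps_t}_{L^2(\T)}\le C\nu^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $f(0)=0$. In this proof, norms of nonperiodic functions are taken over $\R$.

\emph{Step 1: transfer to the line.} Extend all functions periodically. Let $\tuin$ and $\tilde\rho$ be the products of $\uin$ and $\rho$ with $\mathbf 1_{[-L,L]}$, where $L$ is chosen below. Let $\tilde z$ solve \eqref{eq:z} on $\R$ with $\tuin$ and $\tilde\rho$ in place of $\uin$ and $\rho$. Let $\tilde m$ be the corresponding solution with $\tilde\rho=0$. Both exist by Picard iteration, are bounded, and belong to $C([0,T];L^1\cap L^2)$.

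Put $\psi(x)=e^{-|x|/\nu}$, so that $|\psi'|\le\psi/\nu$. Test the equation for $z-\tilde z$ with $\psi\,(z-\tilde z)$. Young's inequality gives
\[
\frac d{dt}\int\psi|z-\tilde z|^2\,dx\le\frac{C_0}\nu\int\psi\bigl(|z-\tilde z|^2+|\rho-\tilde\rho|^2\bigr)\,dx,
\]
where $C_0$ depends only on the Lipschitz constant of $f$. The functions $\uin-\tuin$ and $\rho-\tilde\rho$ are bounded and vanish on $[-L,L]$. Choose $L=C_0T+2$. Then Gronwall's inequality gives
\begin{equation}\label{eq:local}
\int_{-1}^1|z-\tilde z|^2+|m^\eps-\tilde m|^2\,dx\le Ce^{-1/\nu}\qquad(t\le T),
\end{equation}
where the bound for $m^\eps-\tilde m$ is the case $\rho=0$.

Now choose $\delta_0$ so small that $(1+C_*)\TV(\tuin)<\delta_*$. Then $\tilde m_t=S^\nu_t\tuin$, and the first assertion follows from \eqref{eq:local} and Theorem~\ref{thm:BB}. The same argument applies to any larger $L$ for which this smallness condition holds.

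\emph{Step 2: the linearized equation.} Let $\mathcal S_{s,t}$ be the solution operator of
\[
\partial_t\phi+\partial_x\bigl(Df(\tilde m)\phi\bigr)=\nu\partial_x^2\phi .
\]
For $\phi\in C_c^\infty(\R;\R^n)$ and small $h>0$, we have $\TV(\tilde m_s+h\phi)<\delta_*$. By Theorem~\ref{thm:BB},
\[
\norm{S^\nu_{t-s}(\tilde m_s+h\phi)-\tilde m_t}_{L^1}\le C_*h\norm{\phi}_{L^1}.
\]
For fixed $\nu$, the difference on the left is $O(h)$ in $L^2$, so the Taylor remainder of the flux is $O(h^2)$ in $L^1$. After division by $h$, the difference therefore converges in $L^1$ to $\mathcal S_{s,t}\phi$. We conclude that $\norm{\mathcal S_{s,t}}_{L^1\to L^1}\le C_*$.

Since $Df$ is bounded, iterating Duhamel's formula for the heat equation gives
\[
\norm{\mathcal S_{s,t}\partial_x\phi}_{L^1}\le C\bigl(\nu(t-s)\bigr)^{-1/2}\norm{\phi}_{L^1}\qquad\text{for }t-s\le c_0\nu,
\]
with $c_0>0$ depending only on $f$. Combining the two bounds, we find for all $s<t$ that
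\begin{equation}\label{eq:kernel}
\norm{\mathcal S_{s,t}\partial_x\phi}_{L^1}\le C\Bigl(\bigl(\nu(t-s)\bigr)^{-1/2}+\nu^{-1}\Bigr)\norm{\phi}_{L^1}.
\end{equation}

\emph{Step 3: the nonlinear estimate.} Let $w=\tilde z-\tilde m$ and $y(t)=\norm{w_t}_{L^2}^2$. Then
\[
w_t=-\int_0^t\mathcal S_{s,t}\,\partial_x\bigl(\tilde\rho+f(\tilde z)-f(\tilde m)-Df(\tilde m)w\bigr)_s\,ds .
\]
The function in parentheses has $L^1$ norm at most $C\norm{\rho_s}_{L^2(\T)}+Cy(s)$. The kernel in \eqref{eq:kernel} has integral at most $C/\nu$ over $(0,T)$. By Young's convolution inequality,
\begin{equation}\label{eq:L1}
\int_0^t\norm{w_s}_{L^1}^2\,ds\le C\nu^{-2}\Bigl(\norm{\rho}^2_{L^2_{x,t}}+\int_0^ty^2\,ds\Bigr).
\end{equation}
On the other hand, the energy estimate and Nash's inequality $y\le C\norm{\partial_xw}_{L^2}^{2/3}\norm{w}_{L^1}^{4/3}$ give
\[
y'\le-\nu\norm{\partial_xw}_{L^2}^2+C\nu^{-1}\bigl(y+\norm{\tilde\rho}_{L^2}^2\bigr)\le C\nu^{-2}\norm{w}_{L^1}^2+C\nu^{-1}\norm{\tilde\rho}_{L^2}^2 .
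\]
Integrating and using \eqref{eq:L1}, we obtain
\[
y(t)\le C_1\nu^{-4}\Bigl(c\nu^8+\int_0^ty^2\,ds\Bigr).
\]
Choose $c$ so that $4C_1^2cT<1$. Since $y$ is continuous and $y(0)=0$, it cannot reach the value $2C_1c\nu^4$ on $[0,T]$. Together with \eqref{eq:local}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let $\sigma=N^{-1/2}\eps^{-2}$, so that the right-hand side of \eqref{eq:small} is $C\sigma^2$, and $\sigma\le\eps^9$. In cases (i) and (ii), we know that $m^\eps\to u$ in $L^1$. In view of \eqref{eq:small}, it is enough to show that $\sup_t\E\norm{z_t-m^\eps_t}_1\le C\eps$.

(i) Let $w=z-m^\eps$ and $\beta(w)=(w^2+\sigma^2)^{1/2}$. Then $0<\beta''(w)\le1/\sigma$ and $\beta''(w)w^2\le\sigma$. By \eqref{eq:z} and Young's inequality,
\begin{align*}
\frac d{dt}\int\beta(w)\,dx&=\int\beta''(w)\nabla w\cdot\bigl(f(z)-f(m^\eps)+\rho-\nu\nabla w\bigr)\,dx\\
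&\le\frac C\nu\int\beta''(w)\bigl(w^2+|\rho|^2\bigr)\,dx\le\frac C\nu\Bigl(\sigma+\frac{\norm{\rho}_2^2}\sigma\Bigr).
\end{align*}
Therefore $\E\norm{w_t}_1\le C\sigma/\nu=CN^{-1/2}\eps^{-4}$. This is at most $C\eps$ as soon as $N\ge\eps^{-10}$.

(ii) By Markov's inequality,
\[
\P\bigl(\norm{\rho}^2_{L^2_{x,t}}>c\nu^8\bigr)\le C\eps^{-20}/N\le C\eps^2 .
\]
On this event we use the bound $|z|+|m^\eps|\le C/\eps$, and on its complement we use Lemma~\ref{lem:BB}. This gives $\E\norm{z_t-m^\eps_t}_1\le C\eps$.

(iii) The chain rule and Young's inequality give, in the sense of distributions,
\begin{equation}\label{eq:entropy}
\begin{aligned}
\partial_t\eta(z)+\nabla\cdot\bigl(\Phi(z)+D\eta(z)\rho\bigr)-\nu\Delta\eta(z)&=\sum_{k=1}^dD^2\eta(z)\bigl(\partial_kz,\rho_k-\nu\partial_kz\bigr)\\
&\le C\nu^{-1}|\rho|^2 .
\end{aligned}
\end{equation}
Integrating over $\T^d$ and using the uniform convexity of $\eta$, we find that
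\[
\E\sup_t\norm{z_t}_2^2\le C(1+\sigma^2/\nu)\le C .
\]
Together with \eqref{eq:small}, this proves the $L^2$ bound on $\bar U$.

Next, test \eqref{eq:entropy} with $\varphi\ge0$. Since $|D\eta(v)|+|D\Phi(v)|\le C(1+|v|)$, replacing $z$ by $\bar U=z+\xi$ costs at most $C_\varphi\sigma$ in expectation. Hence
\[
\E\bigl[\max\{0,-\mathcal R_\varphi(\bar U)\}\bigr]\le C_\varphi\bigl(\nu+\sigma+\sigma^2/\nu\bigr)\le C_\varphi\eps^2 .
\]
In the same way, \eqref{eq:z} shows that $\bar U$ satisfies the weak formulation of \eqref{eq:cl} up to an error of expectation at most $C_\varphi\eps^2$. Both expressions are continuous under strong $L^2$ convergence. The claim follows by passing to the limit for a countable dense family of test functions.
\end{proof}

\begin{remark}\label{rem:single}
In cases (i) and (ii), a single copy converges too. Indeed, \eqref{eq:frame} gives
\[
\langle U^i_t,\vartheta\rangle=\langle\uin,\Sh_{\eps W^i_t}\vartheta\rangle+\int_0^t\bigl\langle f(\bar U^i_r),\Sh_{\eps(W^i_t-W^i_r)}\nabla\vartheta\bigr\rangle\,dr
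\]
for $\vartheta\in C^\infty(\T^d)$. Comparing with the weak formulation of \eqref{eq:cl}, we get
\[
\E\sup_{t\le T}|\langle U^i_t-u_t,\vartheta\rangle|\le C_\vartheta\bigl(\eps+\E\norm{\bar U^i-u}_{L^1(\T^d\times(0,T))}\bigr).
\]
The Picard iteration commutes with cyclic permutations of the copies, so the last expectation does not depend on $i$. Its average over $i$ tends to zero, by \eqref{eq:gap}, Lemma~\ref{lem:poly} and \eqref{eq:conv}.
\end{remark}

\section{Conclusions and future work}

A finite system of first-order equations with linear transport noise is well-posed for bounded data without an entropy condition. Its zero-noise limit is the physical solution, both for scalar equations in any dimension and for strictly hyperbolic systems with small $BV$ data in one dimension.

Several questions remain. We do not know whether every bounded weak solution of \eqref{eq:spde} is controlled. For discontinuous data, our argument stops exactly at its critical exponent if copies are allowed to act on each other in pairs. The smallest number of copies for which selection holds is also unknown. Finally, for systems in several dimensions, Theorem~\ref{thm:zero}(iii) identifies strong limits but does not show that they exist. By Proposition~\ref{prop:mean}, with sufficiently many copies this is the same as the open problem of convergence of the vanishing viscosity method.

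\end{document}
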